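\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\title{Condensation of interacting bosons and fermions\\ in a topological gauge field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a topological gauge field $A_0$ makes interacting lattice particles condense at arbitrarily high temperature $T$. For the lattice Dirac field in $3+1$ dimensions, with nearest-neighbor pairing of any strength $g>0$, we prove off-diagonal long-range order in a window of width of order $\sqrt{gT}$ around each odd multiple of $\pi T$. Outside a window of the same order, correlations decay exponentially. We also show that hard-core bosons with at least four modes per site condense around these same values, in windows of order $g$, and not at $A_0=0$. This reverses the rule known for ideal bosons.
\end{abstract}

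\section{Introduction}

Bose-Einstein condensation (BEC) was discovered in the ideal gas. For interacting particles it is identified with off-diagonal long-range order \cite{Yang}, which is much harder to establish. On a lattice, the classical proofs use reflection positivity and hold at low temperature \cite{FSS,DLS,KLS}. In an ordinary Gibbs state this restriction cannot be removed: with finitely many states per site and finite-range interactions, correlations decay exponentially at high temperature.

A constant gauge field $A_0$ changes the ensemble. On a time circle of length $\beta=1/T$ it is defined modulo $2\pi T$, and it acts as an imaginary chemical potential \cite{GPY}. Borges, Boschi-Filho and Farina \cite{BBF} studied its effect on free relativistic gases. From the singularities of the free energy they concluded that bosons condense only when $\beta A_0$ is an even multiple of $\pi$, and that fermions can condense when it is an odd multiple. They did not include interactions or exhibit an order parameter. Interactions have since been treated in large-flavor and mean-field approximations \cite{FPV,Fil}. The closest rigorous result that we know is due to Kashima \cite{Kashima}, who proved long-range order at high temperature and weak coupling in the reduced BCS model with an imaginary magnetic field. His interaction couples all pairs of sites with a strength inversely proportional to the volume, so that a gap equation is exact. For nearest-neighbor pairing, Koma \cite{Koma} proved long-range order at $A_0=0$, low temperature and strong coupling.

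Here we prove that $A_0$ produces a condensate at high temperature with nearest-neighbor interactions, however weak. We also determine, up to constant factors, the values of $A_0$ for which it does so. Let $\tilde A$ be the distance from $A_0$ to the nearest odd multiple of $\pi T$, and let $M$ be the mass. At high temperature and zero real chemical potential, the threshold is
\begin{equation}\label{summary}
M^2+\tilde A^2\asymp g^2\quad\hbox{(hard-core bosons)},\qquad
M^2+\tilde A^2\asymp gT\quad\hbox{(fermions)},
\end{equation}
with order below it and exponential decay above it.

The mechanism is that the trace over one mode vanishes at $\beta A_0=\pi$, $M=0$. Every mode must then take part in the interaction, and the gas is close to a system of fully packed loops. Infrared bounds were applied to such systems by Salmhofer and Seiler \cite{SS} and by Taggi \cite{Taggi}. Our systems are perturbations of them with complex weights, for which the usual positivity arguments for a sum rule are not available. We obtain the sum rule by combining reflection positivity with Hadamard's three-circles theorem.

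\section{Bose-Einstein Condensation}

Consider a torus of even side $L\ge4$ in $N\ge3$ space dimensions, with $V=L^N$ sites. Write $(-1)^x=(-1)^{x_1+\dots+x_N}$, and call $x$ even or odd accordingly. Each site carries $q=n$ hard-core modes $b_{xa}$, with $b^2=0$ and $bb^\dagger+b^\dagger b=1$. Different modes commute. With $P_x=\sum_a b_{xa}$, we take
\begin{equation}\label{HB}
H=H_0-g\sum_{\langle xy\rangle}(P_x^\dagger P_y+P_y^\dagger P_x),\qquad
H_0=M\sum_{x,a}(-1)^x(b^\dagger_{xa}b_{xa}-\tfrac12),
\end{equation}
where $g>0$ and the staggered potential $M\ge0$ plays the role of a mass. The charge is $Q=\sum_{x,a}(b^\dagger_{xa}b_{xa}-\frac12)$, and
\begin{equation}
{\cal Z}={\rm Tr}\,e^{-\beta H+i\theta Q},\qquad
\langle O\rangle={\cal Z}^{-1}{\rm Tr}\,(O\,e^{-\beta H+i\theta Q}),\qquad \theta=\beta A_0 .
\end{equation}
By periodicity we may take $0\le\theta\le2\pi$. The order parameter is the correlation averaged over odd distances along the axes,
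\begin{equation}
D_L=\frac{2}{NVL}\sum_{x,i}\ \sum_{\substack{0<\ell<L\\ \ell\ {\rm odd}}}G(x,x+\ell e_i),\qquad
G(x,y)=\langle P_x^\dagger P_y+P_y^\dagger P_x\rangle .
\end{equation}
The trace over one uncoupled mode has modulus
\begin{equation}\label{delta}
\delta=2\left[\sinh^2(\beta M/2)+\cos^2(\theta/2)\right]^{1/2}.
\end{equation}
We also need the constant
\begin{equation}\label{kappa}
\kappa_N=\int_{[-\pi,\pi]^N}\frac{d^Nk}{(2\pi)^N}\,\frac{|\varphi(k)|}{1-|\varphi(k)|},\qquad
\varphi(k)=\frac1N\sum_i\cos k_i .
\end{equation}
It is nonincreasing in $N$ and tends to zero, with $\kappa_3<1.45$ and $\kappa_4<0.84$ (see the Appendix). Throughout, $\epsilon_0$ and $C$ are positive constants that depend only on $N$ and $n$.

\begin{theorem}
Let $n>\pi^2\kappa_N/4$ and put $\sigma=\beta g$. There are $\epsilon_0$ and $C$ such that:

{\rm (i)} If $\sigma\le\epsilon_0$ and $\delta\le\epsilon_0\sigma$, then ${\cal Z}>0$ and
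\begin{equation}\label{LRO}
\frac{T}{Cg}\le\liminf_{L\to\infty}D_L\le\limsup_{L\to\infty}D_L\le\frac{CT}{g}.
\end{equation}

{\rm (ii)} If $\sigma\le\epsilon_0\min(\delta,1)$, then ${\cal Z}\ne0$ and, for all $L$ and $x\neq y$,
\begin{equation}\label{decay}
|G(x,y)|\le C(1+1/\delta)^{2q}\,e^{-|x-y|}.
\end{equation}
\end{theorem}

The hypothesis holds for $n\ge4$ in every dimension $N\ge3$, and for $n=1$ when $N$ is large. We always have $\delta\ge(2/\pi)\beta(M^2+\tilde A^2)^{1/2}$, and $\delta\le2\beta(M^2+\tilde A^2)^{1/2}$ when $\beta M\le1$. The theorem therefore gives the first threshold in (\ref{summary}) for all $T\ge g/\epsilon_0$. In particular, at these temperatures there is no condensate at $A_0=0$.

Part (ii) and the single-site estimates are proved in the Appendix. We prove (i) in four steps, assuming $\sigma\le\epsilon$ and $\delta\le\epsilon\sigma$ with $\epsilon$ small.

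\medskip\noindent{\it The partition function as a network.}
Put $O(\tau)=e^{\tau H_0}Oe^{-\tau H_0}$. In the Dyson series these operators can be treated as commuting symbols. Products of symbols are evaluated at each site by the linear functional
\begin{equation}\label{w}
w_x\big(O_1(\tau_1)\cdots O_p(\tau_p)\big)
={\rm tr}_x\big[e^{i\theta Q_x-\beta H_{0,x}}\,{\cal T}\,O_1(\tau_1)\cdots O_p(\tau_p)\big],
\end{equation}
where ${\cal T}$ denotes time ordering. Let $u_j(\tau)=\beta^{-1/2}e^{i(2j+1)\pi\tau/\beta}$, $j\in\mathbb Z$. The functions $\alpha=u_j,\,iu_j$ form an orthonormal basis of $L^2([0,\beta];\mathbb C)$ as a real Hilbert space. Define
\begin{equation}
F_x^\alpha=\sqrt{\frac g2}\int_0^\beta d\tau\,\big(\alpha(\tau)P_x^\dagger(\tau)+\bar\alpha(\tau)P_x(\tau)\big),\qquad
\Phi_x^m=\prod_\alpha\frac{(F^\alpha_x)^{m_\alpha}}{\sqrt{m_\alpha!}} .
\end{equation}
By Parseval's identity, the weight of a bond $e=(x,y)$ is
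\begin{equation}\label{B}
B_e=\exp\Big[g\int_0^\beta d\tau\,(P_x^\dagger P_y+P_y^\dagger P_x)\Big]
=\exp\sum_\alpha F^\alpha_xF^\alpha_y=\sum_m\Phi^m_x\Phi^m_y ,
\end{equation}
and ${\cal Z}=(\bigotimes_xw_x)(\prod_eB_e)$. We regard $m$ as the occupation basis of a Fock space attached to the bond.

More generally, take operators $U_e$ of norm at most one on these spaces, and arbitrary functionals $w_x$. Set
\begin{equation}\label{network}
{\cal Z}[U,w]=\Big(\bigotimes_xw_x\Big)\Big(\prod_{e=(x,y)}\sum_{m,m'}(U_e)_{mm'}\Phi_x^m\Phi_y^{m'}\Big).
\end{equation}
Each site contributes a tensor $w_x(\Phi^{m_1}\cdots\Phi^{m_{2N}})$, with one index per bond. Its Hilbert norm is given by
\begin{equation}\label{norm}
\|w\|^2=\sum_{p\ge0}\frac{(2N)^p}{p!}\sum_{\alpha_1,\dots,\alpha_p}|w(F^{\alpha_1}\cdots F^{\alpha_p})|^2 .
\end{equation}
Every index belongs to two tensors, so repeated use of the Cauchy-Schwarz inequality gives
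\begin{equation}\label{HS}
|{\cal Z}[U,w]|\le\prod_x\|w_x\|.
\end{equation}
For the functional (\ref{w}), the sum (\ref{norm}) is finite even if $2N$ is replaced by any larger number (see the Appendix). This justifies the expansions in couplings and sources used below.

\medskip\noindent{\it Reflections.}
Let $r$ be the reflection in a pair of opposite planes that cut bonds. Let $\Theta$ be the antilinear automorphism with $\Theta b_{xa}=b^\dagger_{rx,a}$. It reverses both $Q$ and $i$, so it preserves $e^{i\theta Q}$. It also preserves $H_0$ and sends $F_x^\alpha$ to $F^\alpha_{rx}$. Hence, if $w$ is the functional (\ref{w}) on even sites, the odd sites carry $\bar w$, whose values on monomials in the $F^\alpha$ are the complex conjugates.

The mirror image of half a network is obtained by conjugating its functionals and its $U_e$, and transposing $U_e$ if the bond is reversed. Orient the cut bonds from left to right. Contract the left half to a vector $\xi$ with the cut indices left open, and contract the mirror image of the right half to a vector $\xi'$. Then
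\begin{equation}\label{RP}
{\cal Z}[U,w]=\sum_{m,m'}\Big(\bigotimes_{e\ {\rm cut}}U_e\Big)_{mm'}\xi_m\overline{\xi'_{m'}},\qquad
|{\cal Z}[U,w]|^2\le{\cal Z}_{\rm left}\,{\cal Z}_{\rm right}.
\end{equation}
Here ${\cal Z}_{\rm left}=\|\xi\|^2$ is the network formed by the left half and its mirror image, with $U_e=1$ on the cut. Likewise ${\cal Z}_{\rm right}=\|\xi'\|^2$.

For any functional $w$, let $[w]^V\ge0$ be the network with all $U_e=1$, with $w$ on even sites and $\bar w$ on odd sites. Given (\ref{RP}) and translation invariance, the abstract chessboard estimate \cite[Theorem 4.1]{FILS}, applied in each direction, states that
\begin{equation}\label{chess}
|{\cal Z}[1,w]|\le\prod_x[w_x].
\end{equation}
Expanding $[w+w']^V$ site by site gives $[w+w']\le[w]+[w']$. With (\ref{HS}), this yields
\begin{equation}\label{Lip}
\big|[w]-[w']\big|\le\|w-w'\| ,
\end{equation}
uniformly in $L$.

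For the alternating pattern $w,\bar w$ we also have
\begin{equation}\label{dom}
|{\cal Z}[U,w]|\le[w]^V .
\end{equation}
This follows from the maximization argument of \cite{FILS,Lieb}. Let each bond choose its operator from the finite set consisting of $1$, the given $U_e$, and their conjugates, transposes and adjoints. Among the choices that maximize $|{\cal Z}|$, take one with the most identities; we may assume that the maximum is positive. If some $U_e\ne1$, reflect through that bond. By (\ref{RP}), both reflected networks are maximizers. One of them has more identities, which is a contradiction.

\medskip\noindent{\it The sum rule.}
Let ${\cal L}=\{u_0,iu_0,u_{-1},iu_{-1}\}$ be the set of lowest frequencies. Let ${\cal Z}(s)$ be the partition function with the terms $\alpha\in{\cal L}$ in the exponent of (\ref{B}) multiplied by $s$. It is entire in $s$. For $s>0$ it equals $[w_s]^V$, where $w_s$ is $w$ with $F^\alpha$ replaced by $\sqrt s\,F^\alpha$ for $\alpha\in{\cal L}$.

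A phase of $s$ amounts to a diagonal unitary operator on each bond. So (\ref{dom}) gives ${\cal Z}(s)=\max_{|z|=s}|{\cal Z}(z)|$. By the three-circles theorem, $\ln{\cal Z}(s)$ is convex in $\ln s$. Therefore, for $0<s<1$,
\begin{equation}\label{convex}
\nu\equiv\frac1V\sum_{e=(x,y)}\sum_{\alpha\in{\cal L}}\langle F_x^\alpha F_y^\alpha\rangle
=\frac{{\cal Z}'(1)}{V{\cal Z}(1)}\ge\frac{\ln[w]-\ln[w_s]}{\ln(1/s)} ,
\end{equation}
provided $[w]$ and $[w_s]$ are nonzero, as we show next.

Let $w^0$ be the part of $w$, at $\theta=\pi$ and $M=0$, in which every mode receives exactly one creation and one annihilation operator. The Appendix shows that
\begin{equation}\label{approx}
\|w_s-w_s^0\|\le\|w-w^0\|\le C\epsilon\,\sigma^q\qquad(0<s\le1).
\end{equation}
For one mode,
\begin{equation}
g\,{\rm tr}\big[e^{i\pi(b^\dagger b-1/2)}\,{\cal T}\,b^\dagger(\tau)b(\tau')\big]=ig\,{\rm sgn}(\tau-\tau').
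\end{equation}
This kernel is diagonal in the basis $\bar u_j$, with eigenvalues $\lambda_j=-2\beta g/[(2j+1)\pi]$ and $\sum_j\lambda_j^2=(\beta g)^2$. In the network built from $w^0$, every mode has one incoming and one outgoing hop. The index $j$ is conserved along the resulting cycles. Thus
\begin{equation}\label{loops}
[w_s^0]^V=\sum_{\Pi}\ \prod_{{\rm cycles\ of\ }\Pi}\ \sum_j(s_j\lambda_j)^{\ell}.
\end{equation}
Here $\Pi$ runs over the permutations of the $nV$ modes that move each mode to a neighboring site, and $\ell$ is the length of the cycle. We have put $s_j=s$ for $j=0,-1$, and $s_j=1$ otherwise.

All cycles have even length, so every term in (\ref{loops}) is positive. A single permutation made of transpositions gives
\begin{equation}\label{lower}
[w_s^0]\ge(s\beta g)^n=s^n\sigma^q .
\end{equation}
For $1/3\le s\le1$ and even $\ell\ge2$,
\begin{equation}
s\frac{d}{ds}\ln\sum_j(s_j\lambda_j)^\ell
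=\frac{\ell}{1+\sum_{j\ge1}[(2j+1)s]^{-\ell}}
\ge\frac{\ell}{1+s^{-2}(\pi^2/8-1)}\ge\frac{8s^2}{\pi^2}\,\ell .
\end{equation}
The cycle lengths add up to $nV$, so $\ln[w^0]-\ln[w^0_s]\ge(8ns^2/\pi^2)\ln(1/s)$.

By (\ref{Lip}), (\ref{approx}) and (\ref{lower}), we have $[w_s]=[w_s^0](1+O(\epsilon))$ for $1/3\le s\le1$. In particular ${\cal Z}>0$. Taking $s=1-\sqrt\epsilon$ in (\ref{convex}), we obtain
\begin{equation}\label{sumrule}
\nu\ge\frac{8n}{\pi^2}-C\sqrt\epsilon .
\end{equation}

\medskip\noindent{\it The infrared bound.}
Fix $\alpha\in{\cal L}$, and let ${\sf a}$ be its annihilation operator on the bond Fock space. The unitary operator $U_e=\exp(h_e{\sf a}^\dagger-\bar h_e{\sf a})$ multiplies $B_e$ by
\[
\exp\big(h_eF_x^\alpha-\bar h_eF_y^\alpha-|h_e|^2/2\big).
\]
For a real function $v$, choose $h_e=v_x-v_y$ or $h_e=i(v_x+v_y)$, and expand (\ref{dom}) to second order in $v$. The first order vanishes by charge conservation. Let $K^\pm$ be $2N$ plus or minus the adjacency matrix, and write $F(v)=\sum_xv_xF_x^\alpha$. We find
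\begin{equation}
{\rm Re}\,\langle F(K^-v)^2\rangle\le(v,K^-v),\qquad
-{\rm Re}\,\langle F(K^+v)^2\rangle\le(v,K^+v).
\end{equation}
Put $f_\alpha(z)=V^{-1}\sum_x{\rm Re}\,\langle F^\alpha_xF^\alpha_{x+z}\rangle$. Taking $v=\cos k\cdot x$ and $v=\sin k\cdot x$ and adding gives a two-sided bound of the type used in \cite{SS}:
\begin{equation}\label{IR}
-\frac1{2N(1+\varphi(k))}\le\hat f_\alpha(k)\le\frac1{2N(1-\varphi(k))},\qquad k\ne0,\ (\pi,\dots,\pi).
\end{equation}
Now $\nu=\sum_{\alpha\in{\cal L}}V^{-1}\sum_kN\varphi(k)\hat f_\alpha(k)$. Separating the two exceptional momenta, we get
\begin{equation}\label{split}
\nu\le\frac{2N}V\sum_{\alpha\in{\cal L}}\sum_{z\ {\rm odd}}f_\alpha(z)+\frac{|{\cal L}|}2\,\kappa_{N,L},
\end{equation}
where $\kappa_{N,L}$ is the Riemann sum for (\ref{kappa}) without these momenta. It converges to $\kappa_N$ for $N\ge3$.

It remains to pass to equal times. Let $y=x+z$ with $z_i=\ell$ odd, and use the reflection that exchanges the coordinates $x_i$ and $y_i$. For every $\alpha$, Eq.~(\ref{RP}) with insertions at $x$ and $y$ gives
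\[
|\langle F^\alpha_xF^\alpha_y\rangle|^2\le\langle F^\alpha_xF^\alpha_{rx}\rangle\langle F^\alpha_{ry}F^\alpha_y\rangle ,
\]
and both factors on the right are nonnegative. Hence $|f_\alpha(z)|\le f_\alpha(\ell e_i)$. Every odd $z$ has an odd coordinate, and $L^{N-1}/2$ odd sites have a given odd value of $z_i$. Finally, the sum over all $\alpha$ is $\sum_\alpha\langle F_x^\alpha F_y^\alpha\rangle=\beta g\,G(x,y)$. The first term in (\ref{split}) is therefore at most $N^2\beta gD_L/2$, so that
\begin{equation}\label{final}
\frac{N^2}2\,\beta g\,D_L\ge\nu-\frac{|{\cal L}|}2\,\kappa_{N,L}.
\end{equation}
Since $|{\cal L}|=4$ and $8n/\pi^2>2\kappa_N$, the lower bound in (\ref{LRO}) follows from (\ref{sumrule}) for small $\epsilon$.

For the upper bound, the Appendix shows that $w$ with an insertion of $\sqrt{\beta g}\,P$ or $\sqrt{\beta g}\,P^\dagger$ has norm at most $C\sigma^q$. Since $[w]\ge\sigma^q/2$, the chessboard estimate gives $\beta g|G(x,y)|\le C$ for $x\ne y$. This completes the proof of (i).

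\section{Fermions}

Let each site now carry $q=2n$ fermionic modes $c_{xa}$, with charge $Q=\sum_{x,a}(c^\dagger_{xa}c_{xa}-\frac12)$. The pair field is
\begin{equation}
P_x=(-1)^x\,(c_{x1}c_{x2}+\dots+c_{x,2n-1}c_{x,2n}).
\end{equation}
We take the staggered Hamiltonian
\begin{equation}\label{HF}
H=H_0+it\sum_{x,i,a}\eta_i(x)\big(c^\dagger_{xa}c_{x+e_i,a}-c^\dagger_{x+e_i,a}c_{xa}\big)
-g\sum_{\langle xy\rangle}(P_x^\dagger P_y+P_y^\dagger P_x).
\end{equation}
Here $t\ge0$, and $H_0=\sum_{x,a}(-1)^xM_a(c^\dagger_{xa}c_{xa}-\frac12)$ with $M_a=\pm M$. The signs are $\eta_i(x)=(-1)^{x_1+\dots+x_{i-1}}$, with an extra minus sign on the bonds that close the torus. For $n=1$ and $M=0$ this is the pairing model of \cite{Koma}.

For $N=3$ and $n=2$, it is the Dirac field with the naive lattice derivative, antiperiodic in space. To see this, use the Dirac representation, put $\Gamma_i=\gamma^0\gamma^i$, and substitute $\psi_x=\Gamma_1^{x_1}\Gamma_2^{x_2}\Gamma_3^{x_3}c_x$. Then $\psi^\dagger_x\Gamma_i\psi_{x+e_i}$ becomes $\eta_i(x)c_x^\dagger c_{x+e_i}$, and $M\bar\psi\psi$ becomes $H_0$. The scalar pair $\frac12\psi^T{\cal C}\gamma_5\psi=\pm(\psi_1\psi_2+\psi_3\psi_4)$ changes sign under each $\Gamma_i$, so it becomes $\pm P_x$.

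We define ${\cal Z}$, $G$, $D_L$ and $\delta$ as before.

\begin{theorem}
Let $n>\kappa_N$ and put $\sigma=\sqrt{\beta g}$. There are $\epsilon_0$ and $C$ such that:

{\rm (i)} If $\sigma\le\epsilon_0$ and $\max(\delta,\beta t)\le\epsilon_0\sigma$, then ${\cal Z}>0$ and {\rm(\ref{LRO})} holds.

{\rm (ii)} If $\max(\sigma,\beta t)\le\epsilon_0\min(\delta,1)$, then ${\cal Z}\ne0$ and {\rm(\ref{decay})} holds.
\end{theorem}

The hypothesis holds for $n\ge2$ when $N=3$, and for every $n$ when $N\ge4$. If $T\ge\epsilon_0^{-2}\max(g,t^2/g)$, then $\beta t\le\epsilon_0\sigma$ and $\sigma\le\epsilon_0$. The two parts then give the second threshold in (\ref{summary}). Thus, for any fixed $g>0$, $t$ and $M$, the Dirac field has a pair condensate at $A_0=\pi T$ at all sufficiently high temperatures.

The proof of the previous section applies, with $\beta t\le\epsilon\sigma$ added to its assumptions, after three changes.

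First, the bonds carry odd symbols as well. Use the Majorana operators $\chi^1=c+c^\dagger$ and $\chi^2=i(c^\dagger-c)$. The hopping on a bond $e=(x,y)$ is $(it/2)\eta_e\sum\chi_x\chi_y$, summed over both Majorana operators of every mode. We add to the $F^\alpha$ the anticommuting symbols $\sqrt{t/2}\int v(\tau)\chi(\tau)d\tau$, where $v$ runs over a real orthonormal basis. Time ordering now includes the sign of the permutation, and all site functionals vanish on odd monomials. The bond weight is
\begin{equation}
B_e=\exp\Big(\sum_{\alpha\ {\rm even}}F_x^\alpha F_y^\alpha-i\eta_e\sum_{\alpha\ {\rm odd}}F_x^\alpha F_y^\alpha\Big)
=\sum_m\omega_e(m)\,\Phi_x^m\Phi_y^m ,
\end{equation}
where $\omega_e(m)=1$ if $\Phi^m$ is even and $\omega_e(m)=-i\eta_e$ if it is odd. We include this factor in (\ref{network}), and allow only operators $U_e$ that preserve parity. All those used above do. Phases do not affect (\ref{HS}). In the passage to equal times, the sum runs over the even $\alpha$ only.

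Second, we must check (\ref{RP}). We use the treatment of signs in \cite{Lieb,MN,Koma}. The product of the $\eta_e$ is $-1$ around every plaquette and along every straight closed line. These products determine the signs up to transformations $c_x\to\pm c_x$, which leave $P_x$ and all site functionals unchanged. They are invariant under translations and permutations of the axes. So the network has the translation invariance required for (\ref{chess}). For a given reflection, we may also assume that its direction is the first one and that the extra minus sign lies on one of its two planes.

Let $\Theta$ be the antilinear automorphism with $\Theta c_{xa}=c^\dagger_{rx,a}$. It sends $\chi_x$ to $\chi_{rx}$ and $P_x$ to $P^\dagger_{rx}$, and preserves $H_0$ and $e^{i\theta Q}$. It also exchanges the hopping terms of the two halves. Indeed, it changes the sign of $i$. This is compensated by the reversal of the bond in the first direction, and by $\eta_i(rx)=-\eta_i(x)$ in the others.

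On both planes, the odd terms of a cut bond have the form $-i\,\Phi_x^m\Phi_{rx}^{m'}$, with $x$ on the left. Suppose that $p$ cut bonds carry odd terms. The left half vanishes unless $p$ is even. Collecting the left factors then produces the phase
\[
(-i)^p(-1)^{p(p-1)/2}=1 .
\]
This proves (\ref{RP}), and with it (\ref{chess}), (\ref{Lip}) and (\ref{dom}).

Third, the leading functional is different. We now let $w^0$ be the part of $w$, at $\theta=\pi$ and $M=0$, that contains no hopping symbol and in which each of the $n$ pairs is created once and annihilated once. For one pair $P=c_1c_2$,
\begin{equation}
g\,{\rm tr}\big[e^{i\pi(c_1^\dagger c_1+c_2^\dagger c_2-1)}\,{\cal T}\,P^\dagger(\tau)P(\tau')\big]=-g
\end{equation}
for both time orders. We therefore take $u_j=\beta^{-1/2}e^{2\pi ij\tau/\beta}$ and ${\cal L}=\{u_0,iu_0\}$. The only nonzero eigenvalue is $\lambda_0=-\beta g$. Equation (\ref{loops}), with pairs in place of modes, gives
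\[
[w_s^0]=s^n[w^0]\ge s^n\sigma^q .
\]
The estimate (\ref{approx}) holds again, so (\ref{convex}) yields $\nu\ge n-C\sqrt\epsilon$. Equation (\ref{final}) becomes
\begin{equation}
\frac{N^2}2\,\beta g\,\liminf_{L\to\infty}D_L\ge n-\kappa_N-C\sqrt\epsilon .
\end{equation}
The upper bound is obtained as before, which proves (i). Part (ii) is proved in the Appendix.

\section{Conclusion}

We have proved that the fermion condensation proposed in \cite{BBF} takes place in an interacting theory, as long-range order of pairs. The isolated special values of $A_0$ broaden into windows of width of order $\sqrt{gT}$, and the condition $\mu=M$ of the free gas is not needed. For bosons, the rule of the ideal gas does not survive a hard core. At high temperature the gauge field is what creates the condensate, and it does so at the fermionic values. In both cases these values are the zeros of the trace over one mode. The order parameter grows like $T/g$, which is possible because the weight $e^{-\beta H+i\theta Q}$ is not positive.

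The results are for a fixed lattice spacing and zero real chemical potential, as our use of reflection positivity requires. The windows are determined only up to constant factors. In three dimensions, our proof of order does not cover two-component fermions, or bosons with fewer than four modes per site.

\section{Appendix: Single-site estimates and exponential decay}

We treat both statistics together, with $t=0$ for bosons. By Parseval's identity, the inner sum in (\ref{norm}) is a squared $L^2$ norm over $p$ times. It is summed over strings of the symbols $\sqrt g\,P$, $\sqrt g\,P^\dagger$, $\sqrt t\,c_a$ and $\sqrt t\,c_a^\dagger$. After splitting $P$ into its $n$ terms, there are at most $C^p$ strings of length $p$.

Consider a string with $p_1$ hopping symbols. Suppose that it contains $R$ creation and annihilation operators in all, acting on $d$ distinct modes. Its trace factorizes over the $q$ modes, up to a sign. A mode that is not acted on contributes a factor of modulus $\delta$. Any other mode contributes zero, unless its creation and annihilation operators are equal in number and alternate in time. In that case its occupation is fixed at all times, and the factor has modulus at most $e^{\beta M/2}\le1+\delta$.

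For a nonzero string, therefore, $R$ and $p_1$ are even and $R\ge2d$. Each time integration contributes $\sqrt\beta$ to the $L^2$ norm. With either definition of $\sigma$, the norm of the string is at most
\begin{equation}\label{string}
(\beta t)^{p_1/2}\,\sigma^{(R-p_1)/2}\,\delta^{q-d}(1+\delta)^d .
\end{equation}
The factor $1/p!$ makes (\ref{norm}) converge for all values of the parameters. Moreover, a bound on (\ref{string}) that is uniform over a set of strings bounds their total contribution to the norm, up to a factor $C$.

Suppose first that $\sigma\le\epsilon$ and $\max(\delta,\beta t)\le\epsilon\sigma$, with $\epsilon\le1$. Then (\ref{string}) is at most
\begin{equation}
2^q\sigma^q\,\epsilon^{\,p_1/2+(q-d)+(R/2-d)} .
\end{equation}
The exponent of $\epsilon$ is a nonnegative integer. It vanishes only for the strings retained in $w^0$. For those strings, replacing $(\theta,M)$ by $(\pi,0)$ changes the trace by at most $C\delta$, because $\beta M\le\delta$ and $|\theta-\pi|\le\pi\delta/2$. This proves (\ref{approx}). An insertion of $\sqrt{\beta g}\,P$ or its adjoint counts as one more symbol in (\ref{string}). The functional with this insertion therefore has norm at most $C\sigma^q$.

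Suppose next that $\max(\sigma,\beta t)\le\epsilon\min(\delta,1)$, with $\epsilon\le1/2$. Then (\ref{string}) is at most $\delta^q(2\epsilon)^d$. The nonempty strings thus have total norm at most $C\epsilon\delta^q$, whereas $|w(1)|=\delta^q$. With an insertion of $P$ or $P^\dagger$, the norm is at most $C(1+\delta)^q$.

Write $B_e=1+(B_e-1)$ and expand. Then ${\cal Z}/\prod_xw_x(1)$ is a sum over families of connected bond sets $X$ with no sites in common. The weight of a family is a product of activities $\zeta(X)$, also for fermions, because each $B_e$ is even. By (\ref{HS}), $|\zeta(X)|\le(C\epsilon)^{|X|}$, where $|X|$ counts sites. At most $C^v$ such sets with $v$ sites contain a given site. For small $\epsilon$ we therefore have
\[
\sum_{X\ni x}|\zeta(X)|\,e^{|X|}\le1 .
\]
Under this condition, the Koteck\'y-Preiss theorem \cite{KP} states that the sum over families is nonzero. It also shows that excluding the sites of a set $X$ multiplies the sum by a factor of modulus at most $e^{|X|}$.

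Since every $B_e$ is neutral, the insertions $P_x^\dagger$ and $P_y$ contribute only when $x$ and $y$ belong to the same set $X$. Such a set has more than $|x-y|$ sites. Hence
\begin{equation}
|G(x,y)|\le C(1+1/\delta)^{2q}\sum_{v>|x-y|}(C\epsilon)^{v-2},
\end{equation}
which gives (\ref{decay}) and proves part (ii) of both theorems.

Finally, we estimate $\kappa_N$. We have
\[
\frac{|\varphi|}{1-|\varphi|}\le|\varphi|+\frac{2\varphi^2}{1-\varphi^2}.
\]
The average of $\varphi^2$ is $1/(2N)$. The average of $\varphi^2/(1-\varphi^2)$ is the expected number $r_N$ of returns of simple random walk to its starting point. Therefore $\kappa_N\le(2N)^{-1/2}+2r_N$. The known facts $r_3<0.517$, $r_4<0.24$ and $r_N\to0$ \cite{Montroll} give the stated bounds. Monotonicity follows from Jensen's inequality: the function $|\varphi|/(1-|\varphi|)$ is convex, and $\varphi$ in dimension $N+1$ is an average of $N+1$ copies of $\varphi$ in dimension $N$.

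\begin{thebibliography}{99}
\bibitem{Yang} O. Penrose and L. Onsager, Phys. Rev. {\bf 104} (1956) 576; C. N. Yang, Rev. Mod. Phys. {\bf 34} (1962) 694.
\bibitem{FSS} J. Fr\"ohlich, B. Simon and T. Spencer, Commun. Math. Phys. {\bf 50} (1976) 79.
\bibitem{DLS} F. J. Dyson, E. H. Lieb and B. Simon, J. Stat. Phys. {\bf 18} (1978) 335.
\bibitem{KLS} T. Kennedy, E. H. Lieb and B. S. Shastry, Phys. Rev. Lett. {\bf 61} (1988) 2582.
\bibitem{GPY} D. J. Gross, R. D. Pisarski and L. G. Yaffe, Rev. Mod. Phys. {\bf 53} (1981) 43; A. Roberge and N. Weiss, Nucl. Phys. {\bf B275} (1986) 734.
\bibitem{BBF} P. F. Borges, H. Boschi-Filho and C. Farina, {\it The effect of a topological gauge field on Bose-Einstein condensation}, hep-th/0009125.
\bibitem{FPV} E. G. Filothodoros, A. C. Petkou and N. D. Vlachos, {\it 3d fermion-boson map with imaginary chemical potential}, arXiv:1608.07795.
\bibitem{Fil} E. G. Filothodoros, arXiv:2604.18798; arXiv:2605.10418.
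\bibitem{Kashima} Y. Kashima, {\it Superconducting phase in the BCS model with imaginary magnetic field}, I--III, arXiv:1609.06121, 1709.06714, 1903.09780.
\bibitem{Koma} T. Koma, {\it Nambu-Goldstone modes for superconducting lattice fermions}, arXiv:2201.13135.
\bibitem{SS} M. Salmhofer and E. Seiler, Commun. Math. Phys. {\bf 139} (1991) 395.
\bibitem{Taggi} L. Taggi, {\it Uniformly positive correlations in the dimer model and phase transition in lattice permutations on $\mathbb Z^d$, $d>2$, via reflection positivity}, arXiv:1909.06558.
\bibitem{FILS} J. Fr\"ohlich, R. Israel, E. H. Lieb and B. Simon, Commun. Math. Phys. {\bf 62} (1978) 1.
\bibitem{Lieb} E. H. Lieb, Phys. Rev. Lett. {\bf 73} (1994) 2158.
\bibitem{MN} N. Macris and B. Nachtergaele, J. Stat. Phys. {\bf 85} (1996) 745; A. Jaffe and F. L. Pedrocchi, Ann. Henri Poincar\'e {\bf 16} (2015) 189.
\bibitem{KP} R. Koteck\'y and D. Preiss, Commun. Math. Phys. {\bf 103} (1986) 491.
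\bibitem{Montroll} G. N. Watson, Quart. J. Math. {\bf 10} (1939) 266; E. W. Montroll, J. Soc. Indust. Appl. Math. {\bf 4} (1956) 241.
\end{thebibliography}

\end{document}
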